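# Tracy–Widom and critical fluctuations in the asymmetric avalanche process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymmetric avalanche process of Priezzhev, Ivashkevich, Povolotsky and Hu is a particle system on $\mathbb Z$ in which a collision triggers an instantaneous random avalanche. The mean avalanche size diverges at a critical density $\rho_c$. Bethe ansatz computations predict Kardar–Parisi–Zhang behavior below $\rho_c$ and a change of scaling at $\rho_c$. We prove limit theorems in both regimes for step Bernoulli initial data. In the totally asymmetric process the height function has GUE Tracy–Widom fluctuations throughout the rarefaction fan, for every toppling parameter $q\in(-1,0)$. For arbitrary jump rates the same holds in an explicit part of the fan adjacent to $\rho_c$. In particular, from critical or supercritical data the Tracy–Widom law appears at any fixed positive time, on scale $x^{4/9}$ at distance $x$. At times of order $x^{-1/2}$ we find a two-parameter family of limit laws which does not depend on the microscopic parameters and connects the Gaussian and Tracy–Widom distributions.

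## 1. Introduction

### 1.1. Background

Johansson [Joh00] proved that the current of TASEP with step initial data has GUE Tracy–Widom fluctuations. This signature of the Kardar–Parisi–Zhang (KPZ) class has since been established for ASEP [TW09] and for many other integrable systems depending on a parameter $q\in[0,1)$; see, e.g., [FV15], [BC16], [BP18b]. For ASEP the full scaling limit is now known [ACH24].

The *asymmetric avalanche process* (ASAP) was introduced in [PIPH01] as a solvable model with threshold dynamics of sandpile type. It corresponds to negative $q$, and it has a phase transition: the stationary current blows up as the density approaches $\rho_c=1/(1-q)$.

Povolotsky, Priezzhev and Hu [PPH03a] placed the subcritical ASAP in the KPZ class by a nonrigorous expansion of the Bethe equations on a ring of $N$ sites. Their expansion requires $\rho_c-\rho\gg N^{-1/2}$, and they predicted a change of scaling closer to $\rho_c$. Inside this window the mean current on the ring was found in [PPH03b], and the diffusion coefficient by Trofimova and Povolotsky [TP22]. On $\mathbb Z$, Lee [Lee11] obtained contour integral formulas for transition probabilities and currents. To our knowledge, no limit law for the fluctuations on $\mathbb Z$ has been proved, and none has been proposed in the critical window.

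### 1.2. The avalanche process

Particles jump right at rate $R$ and left at rate $L$. A site holding $m\ge2$ particles topples instantly. With probability
$$[m]:=\frac{1-q^m}{1-q}$$
it passes $m-1$ particles to its right neighbor, and otherwise it passes all $m$. Initially the sites $x\le0$ are empty, and the sites $x\ge1$ are occupied independently with probability $\rho_0$. We study the height function $H_x(t)$, the number of particles weakly to the left of $x$.

### 1.3. Asymptotic behavior

We prove three results.

1. For $x$ proportional to $t$, the height function has Tracy–Widom fluctuations of order $t^{1/3}$, with the constant predicted by KPZ scaling theory [KMH92]. The whole rarefaction fan is covered when $R\ge(3-2q)L$. This includes the totally asymmetric model of [PIPH01].

2. For all $R,L$ and $\rho_0\ge\rho_c$, the Tracy–Widom limit persists as $x/t\to\infty$, provided that $t\sqrt x\to\infty$. The fluctuations then have order $x^{4/9}t^{-1/9}$.

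3. For all $R,L$, when $t$ and $\rho_0-\rho_c$ are of order $x^{-1/2}$, the fluctuations have order $x^{1/2}$. Their limit is an explicit Fredholm determinant $F_{\tau,\beta}$.

When $R<(3-2q)L$, our argument leaves out the low density part of the fan. We consider only one-point laws on $\mathbb Z$, and make no claims about the ring.

### 1.4. Remark. The sign of $q$

Algebraically, the ASAP is a continuation of ASEP to negative $q$ [PPH03a], [Lee11]. Accordingly, our moment formulas have the same form as those for ASEP, and we derive them by the duality method of [Sch97], [BCS14].

The asymptotic analysis is different. The exponent in the kernel is an alternating series with poles on both real half-lines. The closed contours used for ASEP would have to pass between the singularities $-1$ and $-q^{-2}$, which merge as $q\to-1$. We therefore move the determinant to an infinite contour in the right half-plane. We construct this contour from a convexity property of the exponent on circles. The construction also controls the extra residues which arise in analyses of this type, cf. [FV15], [Bar15], [BP18b, Section 4.4].

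### 1.5. Outline

Section 2 contains the definitions and statements. Section 3 proves the exact formula, and Section 4 analyzes it.

## 2. Model and main results

### 2.1. Definition of the model

Fix $q\in(-1,0)$ and $R,L\ge0$ with $R+L>0$. Every site carries two Poisson clocks, of rates $R$ and $L$. When one rings, the particle at that site, if there is one, moves one step right or left, respectively. The topplings of Section 1.2 are then performed from left to right. An avalanche may be infinite.

The process is well defined because information travels left only through left jumps. Given $(x,t)$, start from $y=x$ and run time backwards, increasing $y$ by one whenever the left clock at $y+1$ rings. Between these rings, the finitely many particles in $(-\infty,y]$ evolve autonomously. Consequently
$$H_x(t)\ \text{depends only on the initial data in }(-\infty,x+\Pi],\qquad H_x(t)\le H_x(0)+\Pi',\tag{2.1}$$
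where $\Pi,\Pi'$ are Poisson variables of mean $Lt$.

We use the notation
$$p=-q,\qquad a=\frac1p,\qquad \sigma^2=\rho_c(1-\rho_c),\qquad \theta=\frac{\rho_0}{1-\rho_0},$$
$$\ell=(1+p)L,\qquad \nu=(1+p)\Big(L+\frac Rp\Big),\qquad (z;q)_k=\prod_{i=0}^{k-1}(1-zq^i).$$
Note that $\nu\ge\ell$ and $\rho_c=a/(1+a)$.

### 2.2. Limit shape

Let $\psi(z)=-z/(1+z)$, and put
$$\Psi(z)=\ell\,\psi(z)+\nu\,\Psi_+(z),\qquad \Psi_+(z)=\sum_{k\ge1}\psi(q^kz).$$
For $|z|<a$ we have $\Psi_+(z)=\sum_{n\ge1}(pz)^n/(1-q^n)$. For $0\le\rho<\rho_c$ and $z=\rho/(1-\rho)$, define
$$J(\rho)=z\Psi'(z)=-\ell\rho(1-\rho)+\nu\sum_{n\ge1}\frac{n(pz)^n}{1-q^n}.\tag{2.2}$$
This is the stationary current found in [PIPH01], [PPH03a]. From (2.2) we get $J''>0$, $J(0)=0$, $J'(0)=R-L$, and $J'(\rho)\to\infty$ as $\rho\uparrow\rho_c$.

**Definition 2.1.** For $x,t>0$ with $x/t>R-L$, let $\rho\in(0,\rho_c)$ solve $J'(\rho)=x/t$. The limit shape and the fluctuation scale are
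$$\mathcal H=x\rho-tJ(\rho),\qquad \mathsf d=\Big(\frac t2\,\rho^2(1-\rho)^2J''(\rho)\Big)^{1/3}.$$

Set $\hat\tau=\nu\sigma t\sqrt x=(R+pL)\,t\sqrt{x/p}$. We check in Section 4.5 that, as $t/x\to0$,
$$\rho_c-\rho\sim\frac{\sigma(2\hat\tau)^{1/3}}{\sqrt x},\qquad \frac{\rho_cx-\mathcal H}{\sigma\sqrt x}\sim\tfrac32(2\hat\tau)^{1/3},\qquad \frac{\mathsf d}{\sigma\sqrt x}\sim(\tfrac32)^{1/3}(2\hat\tau)^{-1/9}.\tag{2.3}$$

### 2.3. Asymptotic fluctuations

For a function $E$, consider the kernel
$$\mathsf K_E(r,r')=\frac1{(2\pi\mathbf i)^2}\int dy\int dv\;\frac{E(y)\,e^{-r'y}}{E(v)\,e^{-rv}}\,\frac1{y-v}.\tag{2.4}$$
The $y$ contour goes from $e^{-\pi\mathbf i/5}\infty$ to $e^{\pi\mathbf i/5}\infty$, to the left of the singularities of $E$. The $v$ contour goes from $e^{-2\pi\mathbf i/3}\infty$ to $e^{2\pi\mathbf i/3}\infty$, to the left of the $y$ contour. For $E(y)=e^{y^3/3}$ this is the Airy kernel, and $F_2(s)=\det(1-\mathsf K_E)_{L^2(s,\infty)}$ is the GUE Tracy–Widom distribution function.

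**Theorem 2.2.** *Let $x\to\infty$, and let $t>0$ and $\rho_0\in(0,1]$ depend on $x$ in such a way that*
$$\rho\to\rho_*\in(0,\rho_c],\qquad t\sqrt x\to\infty,\qquad \mathsf d\,(\rho_0-\rho)\to+\infty.$$
*If $\rho_*<\rho_c$, assume also that*
$$J'(\rho_*)\ge2(1-q)L,\qquad J(\rho_*)\ge0.\tag{2.5}$$
*Then for every $s\in\mathbb R$,*
$$\mathbb P\big(H_x(t)\ge\mathcal H-s\,\mathsf d\big)\to F_2(s).$$

Condition (2.5) always holds near $\rho_c$. It holds for all $\rho_*$ if $R\ge(3-2q)L$, and in particular if $L=0$. For fixed $\rho_0$ and $x/t$, the condition on $\rho_0$ says that $\rho<\rho_0$, that is, that $(x,t)$ lies inside the fan.

Combining Theorem 2.2 with (2.3) gives a limit theorem at fixed time.

**Corollary 2.3.** *Fix $t>0$ and $\rho_0\in[\rho_c,1]$. As $x\to\infty$, the distribution of $(\mathcal H-H_x(t))/\mathsf d$ converges to $F_2$. Here $\rho_cx-\mathcal H$ has order $x^{2/3}$, and $\mathsf d$ has order $x^{4/9}$.*

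### 2.4. The critical window

**Definition 2.4.** For $\tau\ge0$ and $\beta\in\mathbb R$, let $F_{\tau,\beta}(s)=\det(1-\mathsf K_E)_{L^2(s,\infty)}$ with
$$E(y)=E_{\tau,\beta}(y):=\frac{1}{\beta-y}\exp\Big(-\frac{y^2}2-\frac\tau y\Big).$$

**Theorem 2.5.** *Let $x\to\infty$ with $\hat\tau\to\tau\in[0,\infty)$ and $(\rho_0-\rho_c)\sqrt x/\sigma\to\beta\in\mathbb R$. Then for every $s\in\mathbb R$,*
$$\mathbb P\big(H_x(t)\ge\rho_cx-s\,\sigma\sqrt x\big)\to F_{\tau,\beta}(s).$$
*The limit is a probability distribution function in $s$, and is continuous in $(\tau,s)$. For $\tau=0$ it is Gaussian with mean $-\beta$ and variance $1$. Moreover,*
$$\lim_{\tau\to\infty}F_{\tau,\beta}\Big(\tfrac32(2\tau)^{1/3}+(\tfrac32)^{1/3}(2\tau)^{-1/9}s\Big)=F_2(s).\tag{2.6}$$

### 2.5. Pre-limit Fredholm determinant

Kernels on contours act with respect to $dw/(2\pi\mathbf i)$. For a Hilbert–Schmidt kernel $K$ with integrable diagonal, let $\operatorname{tr}K$ be the integral of the diagonal. We set $\det(1+K)=e^{\operatorname{tr}K}\det_2(1+K)$, where $\det_2$ is the Carleman determinant [Sim05, Chapter 9]. This quantity is continuous under joint convergence of $\operatorname{tr}K$ and of $K$ in the Hilbert–Schmidt norm.

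**Definition 2.6.** A piecewise smooth, upward oriented contour $\Gamma=\{re^{\pm\mathbf i\Phi(r)}:r\ge z_0\}$ is *admissible with apex* $z_0>0$ if:

- $\Phi$ is continuous, $\Phi(z_0)=0$, and $0<\Phi(r)<\pi/2$ for $r>z_0$;
- $\Phi(r)<\Phi(r/p^2)$ for all $r\ge z_0$;
- outside a compact set, $\Gamma$ coincides with a vertical line.

For $n\ge1$ the curves $q^n\Gamma$ are disjoint from $\Gamma$ and have different asymptotes. They approach the imaginary axis as $n\to\infty$. Hence
$$|w'-q^nw|\ge c\,\big(1+|\operatorname{Im}(w'-q^nw)|\big),\qquad w,w'\in\Gamma,\quad n\ge1.\tag{2.7}$$
Throughout, $c$ and $B$ denote positive constants whose values may change. Put
$$g(z)=\frac{(1+z)^{-x}e^{t\Psi(z)}}{(z/\theta;q)_\infty},\qquad S_\zeta(y)=\frac{(q;q)_\infty^2\,(\zeta y;q)_\infty\,(q/(\zeta y);q)_\infty}{(y;q)_\infty(q/y;q)_\infty(\zeta;q)_\infty(q/\zeta;q)_\infty}.$$

**Theorem 2.7.** *Let $0<\rho_0<1$, $t\ge0$ and $x\in\mathbb Z$. Let $\Gamma$ be admissible with apex $z_0<\min(a,\theta)$. For all $\zeta\notin\{0\}\cup q^{\mathbb Z}$,*
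$$\mathbb E\,\frac1{(\zeta q^{H_x(t)};q)_\infty}=\det(1+K_\zeta)_{L^2(\Gamma)},\tag{2.8}$$
*where*
$$K_\zeta(w,w')=\frac1{2\pi\mathbf i}\oint_C\frac{g(w)}{g(z)}\,\frac{S_\zeta(w/z)}{w'-z}\,\frac{dz}z+\sum_{\substack{n\ge1\\ q^nw\text{ outside }C}}\frac{g(w)}{g(q^nw)}\,\frac{\zeta^n}{w'-q^nw}.\tag{2.9}$$
*Here $C$ is any positively oriented simple loop around $0$ in $\{|z|<z_0,\ \operatorname{Re}z>-1\}$ which avoids the points $q^nw$. It may depend on $w$.*

## 3. From the toppling rule to the Fredholm determinant

### 3.1. Evolution equations

Write $Q_x=q^{H_x}$. For $\vec x$ in $\mathbb W=\{x_1\le\dots\le x_k\}\subset\mathbb Z^k$, set
$$O(\vec x)=\prod_{i=1}^k\big(Q_{x_i}-q^{i-1}\big),\qquad U(t,\vec x)=\mathbb E\,O(\vec x),$$
with the expectation taken at time $t$. Observables of this form were used for vertex models in [BP18a]. Let $\mathbb W^\circ\subset\mathbb W$ be the set of strictly increasing vectors, and let $e_i$ be the coordinate vectors.

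**Lemma 3.1.** *For $\vec x\in\mathbb W^\circ$,*
$$\partial_tU(\vec x)=\sum_{i=1}^k\big(R\,U(\vec x-e_i)+L\,U(\vec x+e_i)-(R+L)U(\vec x)\big).\tag{3.1}$$
*If $i$ is the smallest index with $x_i=x_{i+1}$, then*
$$U(\vec x)=(1-p)\,U(\vec x-e_i)+p\,U(\vec x-e_i-e_{i+1}).\tag{3.2}$$

*Proof.* Suppose that a site $y$ with $m$ particles topples and passes $n$ of them to the right. This multiplies $Q_y$ by $q^{-n}$ and changes no other $Q$. We have
$$\mathbb E\,q^{-n}=q^{-m}\big(1-[m]+q[m]\big)=1.$$
For $\vec x\in\mathbb W^\circ$, the observable $O(\vec x)$ is affine in each $Q_y$. It is therefore a martingale during an avalanche, and only the initiating jump contributes to its drift.

A ring of the right clock at $y$ replaces $Q_y$ by $Q_{y-1}$, whether or not $y$ is occupied. Likewise, a ring of the left clock at $y+1$ replaces $Q_y$ by $Q_{y+1}$. Now (3.1) follows from Dynkin's formula. The formula applies because $O$ is bounded and the relevant jumps have total rate at most $(R+L)H_{x_k+1}$, which is integrable by (2.1).

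Identity (3.2) holds for $O$ itself. One checks it separately in the two possible cases, $Q_{x_i}=Q_{x_i-1}$ and $Q_{x_i}=qQ_{x_i-1}$. $\square$

**Lemma 3.2.** *Let $\omega(\vec x)=B^{\sum_i\max(x_i,0)}$ with $B\ge1$. Suppose that $U$ solves (3.1)–(3.2), vanishes at $t=0$, and is $O(\omega)$ locally uniformly in $t$. Then $U\equiv0$.*

*Proof.* Regard (3.2) as one step of a Markov chain on $\mathbb W$, stopped on $\mathbb W^\circ$. If the first alternative is always chosen, the $i$th coordinate stays at least $\min_{j\ge i}(x_j-j+i)$, so the chain stops within $k^2$ steps. Hence it stops almost surely.

The weight $\omega$ does not increase along the chain. Optional stopping thus gives $\sup_{\mathbb W}|U|/\omega=\sup_{\mathbb W^\circ}|U|/\omega$. Equation (3.1) and Gronwall's inequality finish the proof. $\square$

### 3.2. $q$-moments

Let $\xi(z)=(1+qz)/(1+z)$, and define
$$\lambda(z)=R\big(\xi(z)^{-1}-1\big)+L\big(\xi(z)-1\big)=\ell\psi(z)+(\nu-\ell)\psi(qz)=\Psi(z)-\Psi(qz),$$
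$$f_x(z)=\frac{\xi(z)^xe^{t\lambda(z)}}{1-z/\theta}=\frac{g(z)}{g(qz)}.$$
Let $\gamma$ be a small positively oriented circle around $-1$.

**Proposition 3.3.** *For $\vec x\in\mathbb W$,*
$$U(t,\vec x)=\frac{q^{k(k-1)/2}}{(2\pi\mathbf i)^k}\oint_\gamma\!\cdots\!\oint_\gamma\ \prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{i=1}^kf_{x_i}(z_i)\frac{dz_i}{z_i}.\tag{3.3}$$

*Proof.* The integral satisfies (3.1) by the definition of $\lambda$. It obeys the bound of Lemma 3.2, since $1\le|\xi|\le B$ on $\gamma$. Next,
$$\xi(z)\xi(z')-(1+q)\xi(z')+q=\frac{(q-1)(z-qz')}{(1+z)(1+z')}.$$
So the difference of the two sides of (3.2) has an integrand antisymmetric in $z_i,z_{i+1}$, and it vanishes.

It remains to compare initial data. If $x_1\le0$, both sides vanish: $Q_{x_1}=1$, and the integrand is regular at $z_1=-1$. For $x_1\ge1$ both sides are rational in $\theta$, so we may take $\theta$ generic and complex. We show that both satisfy
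$$U_k(\theta)=\xi(\theta)^{x_k}U_{k-1}(q\theta)-q^{k-1}U_{k-1}(\theta),\qquad U_0=1,\tag{3.4}$$
where $U_{k-1}$ refers to $(x_1,\dots,x_{k-1})$.

For the expectation, note that multiplying the Bernoulli weight $\theta^\eta/(1+\theta)$ by $q^\eta$ gives $\xi(\theta)$ times the same weight with parameter $q\theta$. This yields (3.4).

In the integral, expand the $z_k$ contour to infinity, where the integrand is $O(z_k^{-2})$. The residue at $z_k=z_i/q$ contains $\xi(z_i)^{x_i}\xi(z_i/q)^{x_k}$, which is regular at $z_i=-1$ because $x_k\ge x_i$. Its apparent poles at $z_i=z_j$ are cancelled by the Vandermonde factor. So this residue integrates to zero. The residues at $z_k=\theta$ and $z_k=0$ give the two terms of (3.4), since
$$\frac1{1-z/\theta}\cdot\frac{z-\theta}{z-q\theta}=\frac{q^{-1}}{1-z/(q\theta)}.\qquad\square$$

Now put all $x_i=x$. Write $f=f_x$ and $T(w,w')=f(w)/(w'-qw)$. We symmetrize (3.3) using the identity [Mac95, III.1]
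$$\sum_{\pi\in S_k}\prod_{i<j}\frac{z_{\pi(i)}-qz_{\pi(j)}}{z_{\pi(i)}-z_{\pi(j)}}=\frac{(q;q)_k}{(1-q)^k}$$
and the Cauchy determinant
$$\det\Big[\frac1{z_j-qz_i}\Big]_{i,j=1}^k=\frac{q^{k(k-1)/2}}{(1-q)^k\,z_1\cdots z_k}\prod_{i\ne j}\frac{z_i-z_j}{z_i-qz_j}.$$
The result is that $U/(q;q)_k$ is the $k$th term in the Fredholm expansion of $T$ on $\gamma$. By the $q$-binomial theorem, for small $|\zeta|$,
$$\mathbb E\,\frac{(\zeta;q)_\infty}{(\zeta Q_x;q)_\infty}=\det(1+\zeta T)_{L^2(\gamma)}.\tag{3.5}$$

### 3.3. Passing to the right half-plane

As in [TW09], the next step is to extract the factor $(\zeta;q)_\infty$ from the determinant. We do this on the boundary of a strip.

Fix $0<b<\min(1,\theta)$. Let $\Sigma=\Sigma_-\cup\Sigma_+$ be the positively oriented boundary of $\{|\operatorname{Re}w|<b\}$, where $\Sigma_\pm=\{\operatorname{Re}w=\pm b\}$. In the closed strip, $f$ is analytic and $O(1/|w|)$. So $T$ is Hilbert–Schmidt on $L^2(\Sigma)$, and the residue theorem gives
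$$T^n(w,w')=\frac{f^{(n)}(w)}{w'-q^nw},\qquad f^{(n)}(w):=\prod_{i=0}^{n-1}f(q^iw),\qquad \operatorname{tr}T^n=\frac1{1-q^n}.$$
In particular, $\det(1-\zeta T)_{L^2(\Sigma)}=(\zeta;q)_\infty$.

Let $P_\pm$ be the projections onto $L^2(\Sigma_\pm)$. Jacobi's identity for complementary minors reads
$$\det(1-\zeta P_-TP_-)=\det(1-\zeta T)\,\det\Big(1+\sum_{n\ge1}\zeta^nP_+T^nP_+\Big).\tag{3.6}$$
To justify it for small $|\zeta|$, take logarithms. At order $\zeta$ it says that $\operatorname{tr}T$ is the sum of the integrals over $\Sigma_\pm$. At each higher order it is an identity between traces of products with at least two factors $T$. Such identities extend by continuity from matrices to Hilbert–Schmidt operators.

Since $q<0$, the denominator $w'-qw$ does not vanish when $w$ and $w'$ both lie in the left half-plane. In each $\operatorname{tr}(P_-TP_-)^k$ we may therefore replace $\Sigma_-$ by $\gamma$, traversed clockwise. Thus the left side of (3.6) equals (3.5). This proves (2.8) for small $|\zeta|$, with the contour $\Sigma_+$ and the kernel
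$$K_\zeta(w,w')=\sum_{n\ge1}\frac{\zeta^nf^{(n)}(w)}{w'-q^nw}.\tag{3.7}$$

### 3.4. Completing the proof of Theorem 2.7

**Step 1: the contour.** Shift $\Sigma_+$ to the line $\operatorname{Re}w=z_0$. Then interpolate linearly between the angle function of this line and $\Phi$. The first two conditions of Definition 2.6 are preserved, the contours keep vertical asymptotes, and (2.7) holds uniformly.

The dilates of these contours by $q^n$, $n\ge0$, stay away from the singularities $-1,a,\theta$ of $f$. On these dilates $|f(w)|\le B/(1+|w|)$, and $f(w)=1+O(w)$ near $0$. Hence $\sup_n|f^{(n)}(w)|\le B/|w|$ on the contours.

Each Taylor coefficient of $\log\det(1+K_\zeta)$ is a finite sum of absolutely convergent contour integrals. By Cauchy's theorem it is unchanged by the deformation. The series (3.7) converges for $|\zeta|<1$, both in Hilbert–Schmidt norm and in $L^1$ on the diagonal. So (2.8) holds on $\Gamma$ for $|\zeta|<1$.

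**Step 2: continuation in $\zeta$.** For $p<|\zeta|<1$, a special case of Ramanujan's ${}_1\psi_1$ summation [GR04, Section 5.2] states that
$$S_\zeta(y)=\sum_{n\in\mathbb Z}\frac{\zeta^n}{1-q^ny}.$$
Thus $S_\zeta(w/z)/z$ has residue $\zeta^n$ at $z=q^nw$. It follows that (2.9) equals (3.7) for such $\zeta$.

Let $\zeta$ range over a compact set avoiding $\{0\}\cup q^{\mathbb Z}$. Take for $C$ a small circle whose distance from $0$ and from all $q^nw$ is bounded below. If $|q^nw|\ge c$, then $|f^{(n)}(w)|\le B^np^{n(n-1)/2}/|w|$. In particular, $g$ decays faster than any power on $\Gamma$. On the other hand, $S_\zeta(w/z)$ grows at most polynomially in $w$, because $S_\zeta(qy)=\zeta^{-1}S_\zeta(y)$.

Together with (2.7), these bounds show that the kernel (2.9) and its trace are analytic in $\zeta$. Theorem 2.7 follows by analytic continuation. $\square$

## 4. Asymptotic analysis

### 4.1. Setup

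We treat Theorems 2.2 and 2.5 together. For the latter, redefine $\mathcal H=\rho_cx$ and $\mathsf d=\sigma\sqrt x$, and put $\rho_*=\rho_c$. In both cases $t=O(x)$, $\mathsf d\to\infty$, and $\mathsf d=O(\sqrt x)$.

We may assume that $\theta\le x^2$. Indeed, initial data with a larger $\theta$, including $\rho_0=1$, can be coupled with the data for $\theta=x^2$ so that they agree on $[1,x^{3/2}]$ with probability tending to one. Then (2.1) applies.

Put
$$h=\lfloor\mathcal H-s\mathsf d\rfloor,\qquad \zeta_0=\mathbf i\sqrt p,\qquad \zeta=\zeta_0q^{-h}.$$

**Lemma 4.1.** *Suppose that for each $s$ the left side of (2.8) converges to $F(s)$, where $F$ is continuous. Then $\mathbb P(H_x(t)\ge\mathcal H-s\mathsf d)\to F(s)$.*

*Proof.* Since $\zeta_0$ is imaginary, $1/(\zeta_0q^n;q)_\infty$ has modulus at most $1$. It tends to $1$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. Let $Z$ be any subsequential limit in law of $(\mathcal H-H_x(t))/\mathsf d$ in $[-\infty,\infty]$. Then $F(s)=\mathbb P(Z<s)$ whenever $s$ is not an atom of $Z$. Continuity of $F$ excludes finite atoms, and the claim follows. $\square$

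The product formula gives $S_\zeta(y)=y^hS_{\zeta_0}(y)$. So in (2.9) we may replace $\zeta$ by $\zeta_0$ and $g$ by
$$\mathsf g(z)=z^hg(z).$$
The function $S_{\zeta_0}(y)$ is bounded for $|y|\ge1$ outside relative neighborhoods of $q^{\mathbb Z}$. Near $y=1$ it equals $(1-y)^{-1}+O(1)$.

### 4.2. The exponent and its critical point

Let $\kappa=\lim t/x$, $\mathfrak h=\lim h/x$, and $z_*=\rho_*/(1-\rho_*)$. There are two cases.

- If $\rho_*<\rho_c$, then $\kappa=1/J'(\rho_*)>0$ and $\mathfrak h=\rho_*-\kappa J(\rho_*)$.
- If $\rho_*=\rho_c$, then $\kappa=0$, $\mathfrak h=\rho_c$, and $z_*=a$.

By (2.5) and the convexity of $J$, in both cases
$$0<\mathfrak h\le\rho_*,\qquad 2\kappa\ell\le1.\tag{4.1}$$
The exponential growth of $\mathsf g$ is governed by
$$G(z)=\mathfrak h\log z-\log(1+z)+\kappa\Psi(z),\qquad u(z)=\operatorname{Re}G(z)-G(z_*).$$
Writing $\varrho=z/(1+z)$, we have
$$zG'(z)=\mathfrak h-\varrho+\kappa J(\varrho),\qquad (z\partial_z)^2G(z)=\varrho(1-\varrho)\big(\kappa J'(\varrho)-1\big).\tag{4.2}$$
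The leading term of $G(z_*e^Y)-G(z_*)$ is therefore a positive multiple of $Y^3$ if $\kappa>0$, and is $-\sigma^2Y^2/2$ if $\kappa=0$. In either case, for small $Y\ne0$, we have $u(z_*e^Y)<0$ when $\arg Y=\pm\pi/5$ and $u(z_*e^Y)>0$ when $\arg Y=\pm2\pi/3$.

We write $u(r,\phi)=u(re^{\mathbf i\phi})$, and by symmetry we take $\phi\in[0,\pi]$. Let
$$\Delta=\{|z|\le z_*,\ \operatorname{Re}z\ge-1\},$$
and let $\Delta^\circ$ be its interior.

**Lemma 4.2.** *Let $0<r\le a$. On the arc $\{|z|=r,\ \operatorname{Re}z\ge-1\}$, the function $u$ is convex in $X=\cos\phi$, with $u_{XX}>0$ if $\kappa>0$. If $r\le z_*$, then $u$ strictly increases with $\phi$ on this arc. Moreover, $u>0$ on $\partial\Delta\setminus\{z_*,-1\}$, and $u(z)\to+\infty$ as $z\to-1$ with $\operatorname{Re}z\ge-1$.*

*Proof.* We have
$$\operatorname{Re}\psi(z)=-\frac12+\frac{1-|z|^2}{2|1+z|^2}.\tag{4.3}$$
So each term $\operatorname{Re}\psi(q^kz)$ with $k\ge1$ is convex in $X$, and has positive second derivative if $k\ge2$. The quantity $A=|1+z|^2$ is affine in $X$. The remaining terms of $u$ have second derivative in $A$ equal to
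$$\frac{A-2\kappa\ell(r^2-1)}{2A^3}.$$
This is nonnegative by (4.1), because $\operatorname{Re}z\ge-1$ means that $A\ge r^2-1$. Convexity follows.

Monotonicity is clear for $\kappa=0$. For $\kappa>0$ and $r<a$, the derivative $u_X$ at $X=1$ equals $(r\partial_r)^2G(r)$. By (4.2) this has the sign of $r-z_*$. So monotonicity for $r\le z_*$ follows from convexity.

On the line $z=-1+\mathbf iy$, $y>0$, each term $\operatorname{Re}\psi(q^kz)$ with $k\ge0$ is nonincreasing in $y$. So is $\mathfrak h\log|z|-\log y$. This gives positivity on the straight part of $\partial\Delta$. The last claim holds because $\operatorname{Re}\psi(z)\ge-1$ for $\operatorname{Re}z\ge-1$. $\square$

Call $w$ *regular* if $\operatorname{Re}w\ge0$ and $w\notin\{a,a^3,a^5,\dots\}$.

**Lemma 4.3.** *Let $w$ be regular, with $r=|w|\ge a$.*

*(a) If $qw\notin\Delta^\circ$, then $u(w)<u(qw)$.*

*(b) If $|q^2w|\ge z_*$, then $u(w)<u(q^2w)$.*

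*Proof.* By (4.3), $\operatorname{Re}\psi\le-1/2$ outside the open unit disc. Also $\operatorname{Re}\psi\le0$ in the right half-plane. Hence both $\lambda(w)$ and
$$\lambda(w)+\lambda(qw)=\ell\psi(w)+\nu\psi(qw)+(\nu-\ell)\psi(q^2w)$$
have negative real part. By (4.1), for $n=1,2$,
$$u(w)-u(q^nw)\le n\rho_*\log a-\log\Big|\frac{1+w}{1+q^nw}\Big|.\tag{4.4}$$

In (a), either $\operatorname{Re}w\ge a$ or $pr\ge z_*$. In the first case the last logarithm is at least $\log a$. In the second case it is at least
$$\frac12\log\frac{1+r^2}{1+p^2r^2}=\int_{pr}^r\frac{y^2}{1+y^2}\,\frac{dy}y>\rho_*\log a,$$
since $y^2\ge y>z_*$ in the integral.

In (b), the ratio $|1+w|/|1+p^2w|$ is nonincreasing in $\cos\arg w$, because $pr\ge1$. So its logarithm is at least
$$\log\frac{1+r}{1+p^2r}=\int_{p^2r}^r\frac y{1+y}\,\frac{dy}y>2\rho_*\log a.\qquad\square$$

### 4.3. The steep descent contour

The contour for $w$ must make both the integral and the residues in (2.9) small. Call a regular point $w$ with $|w|>z_*$ *good* if
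$$u(w)<0,\qquad\text{and}\qquad u(w)<u(q^nw)\ \text{ for all }n\ge1\text{ with }q^nw\notin\Delta^\circ.$$
The good points form a relatively open subset of the closed right half-plane. By Lemma 4.3,
$$w\text{ is good and }|w|\ge a\quad\Longrightarrow\quad w/p^2\text{ is good}.\tag{4.5}$$

**Proposition 4.4.** *For every small $\epsilon>0$ there is an admissible contour $\Gamma$ with apex $z_*$ which contains*
$$\Gamma_0=\{z_*\exp(ye^{\pm\pi\mathbf i/5}):0\le y\le\epsilon\},$$
*and all of whose points other than $z_*$ are good. Along this contour, $u\to-\infty$ at infinity.*

*Proof.* In Steps 1–4 we construct a continuous function $\Phi_1:[z_*,\infty)\to[0,\pi/2]$ with the following properties. Its polar graph begins with the upper half of $\Gamma_0$ and is good except at $z_*$. It satisfies $\Phi_1(r)\le\Phi_1(r/p^2)$, with equality for all large $r$. Step 5 turns this graph into an admissible contour.

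**Step 1: the case $\kappa=0$.** Continue $\Gamma_0$ along a ray of constant argument. For $r>a$,
$$r\partial_ru=\rho_c-\operatorname{Re}\frac w{1+w}\le\rho_c-\frac r{1+r}<0.$$
So $u<0$ on this curve, apart from the apex. Suppose that $q^nw\notin\Delta^\circ$, and let $n'$ be the even number among $n-1$ and $n$. Then $|q^{n'}w|\ge a=z_*$. Goodness follows by iterating Lemma 4.3(b) and then applying Lemma 4.3(a) if $n$ is odd.

In Steps 2–4 we assume that $\kappa>0$.

**Step 2: minima on circles.** For $z_*<r<a$, let $\phi_{\min}(r)$ minimize $u(r,\cdot)$ on $[0,\pi/2]$. By Lemma 4.2 and its proof, this minimizer is unique, positive and locally Lipschitz, and it tends to $0$ as $r\downarrow z_*$. For $z_*<r\le a$ put
$$\Theta(r)=\sup_{z_*<r'<r}\phi_{\min}(r'),\qquad M(r)=u(r,\Theta(r)).$$
Set $\Theta=M=0$ on $(0,z_*]$. We claim that $M$ strictly decreases on $[z_*,a]$.

On the graph of $\Theta$ over $(z_*,a)$, either $\phi=\pi/2$ or $u_X\le0$. So on this graph
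$$u_{\phi\phi}=u_{XX}\sin^2\phi-u_X\cos\phi>0.$$
Write $D=r\partial_r$. For almost every $r$, either $D\Theta=0$, or else $u_\phi=0$ and $D\Theta=-Du_\phi/u_{\phi\phi}$. In both cases $DM=(Du)(r,\Theta(r))$.

Since $u$ is harmonic, $D^2u=-u_{\phi\phi}$. The derivative of $(Du)(r,\Theta(r))$ with respect to $\log r$ therefore equals $-u_{\phi\phi}$ in the first case and $-u_{\phi\phi}-(Du_\phi)^2/u_{\phi\phi}$ in the second. Both are negative. As $Du=0$ at $z_*$, the claim follows.

We record one more consequence of Lemma 4.2. Let $w=re^{\mathbf i\phi}$ be regular. Then
$$u(q^nw)\ge M(p^nr)\qquad\text{if}\quad p^nr\le1,\quad \Theta(p^nr)\le\phi\le\frac\pi2,\quad q^nw\notin\Delta^\circ.\tag{4.6}$$
Indeed, $p^nr\ge z_*$, and $|\arg q^nw|$ equals $\phi$ or $\pi-\phi$. If $\Theta(p^nr)<\pi/2$, then $u(p^nr,\cdot)$ increases from the angle $\Theta(p^nr)$ up to $\pi$. If $\Theta(p^nr)=\pi/2$, then (4.6) is an equality.

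**Step 3: three families of good points.**

*(i) The points $(r,\Theta(r))$ with $z_*<r\le a$.* These are good by (4.6), since $M$ strictly decreases.

*(ii) The points $w=(r/p^2,\Theta(r))$ with $p<r\le a$.* We first show that $u(w)<M(r)$. For $r\ge z_*$ this is Lemma 4.3(b). For $r<z_*$ the point $w$ is real and exceeds $a$. On the positive axis $\psi$ decreases, and on $(0,a)$ the function $\Psi_+$ increases. Hence
$$\Psi(w)=\ell\psi(w)+\nu\big(\psi(qw)+\psi(r)+\Psi_+(r)\big)\le\Psi(z_*)-\nu/2.\tag{4.7}$$
By (4.1), the function $\mathfrak h\log z-\log(1+z)$ decreases on $[z_*,\infty)$. So $u(w)\le-\kappa\nu/2<M(r)$. Goodness now follows from Lemma 4.3(a) for $n=1$, from the definition of $M$ for $n=2$, and from (4.6) for $n\ge3$.

*(iii) The arc $r=a$, $\Theta(p)\le\phi\le\Theta(a)$, $\phi>0$.* At its upper end, $u=M(a)<M(p)$. If $\Theta(p)>0$, then $u<M(p)$ at the lower end by Lemma 4.3(b). If $\Theta(p)=0$, then $z_*\ge p$, and the computation (4.7) gives
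$$\limsup_{w\to a,\ |w|\ge a}u(w)\le-\kappa\nu/2<M(p).\tag{4.8}$$
Here we used that $\operatorname{Re}\psi(qw)\le-1/2$, while all other terms are continuous at $a$. By convexity, $u<M(p)$ on the whole arc. The arc is then good, by Lemma 4.3(a) for $n=1$ and by (4.6) for $n\ge2$.

When $\Theta(p)=0$, all points $w\ne a$ near $a$ with $|w|\ge a$ are good as well. This follows from (4.8) and Lemma 4.3(a). Indeed, for $n\ge2$ the point $q^nw$ lies in $\Delta^\circ$, except possibly when $n=2$ and $z_*=p$, and then $u(q^2w)\to0$.

**Step 4: assembling the pieces.** By (iii) and openness, for $\mu>1$ close to $1$, every point other than $a$ in the region
$$a\le r\le\mu a,\qquad \Theta(p)\le\phi\le\Theta(a)$$
is good. Define $\Phi_1=\Theta$ on $(0,a]$. On $[a,\mu a]$ let $\Phi_1$ go linearly from $\Theta(a)$ to $\Theta(\mu p)$. For $r\ge\mu a$ put $\Phi_1(r)=\Phi_1(p^2r)$. Then $\Phi_1(r)\le\Phi_1(r/p^2)$. The graph over $(z_*,a^3]$ is good by Step 3, and the rest is good by (4.5).

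It remains to insert $\Gamma_0$. Near $z_*$, goodness only requires $u<0$. On the upper half of $\Gamma_0\setminus\{z_*\}$, the local expansion of $G$ gives $u<0$ and $u_\phi<0$. So this curve lies below the graph of $\Theta$. Join its endpoint to that graph by a circular arc, on which $u<0$ by convexity. Tilt the arc slightly so that it becomes a graph over $r$. This lowers $\Phi_1$ only near $z_*$, and preserves the required properties.

**Step 5: admissibility.** Take a continuous, strictly increasing function $\Phi_*\le\pi/4$ which agrees with $\Phi_1$ along $\Gamma_0$. Put
$$\Phi_2=(1-\epsilon')\Phi_1+\epsilon'\Phi_*.$$
This function satisfies the first two conditions of Definition 2.6. Beyond $\Gamma_0$ it takes values in $[\phi_0,\pi/2-\phi_0]$ for some $\phi_0>0$.

For small $\epsilon'$ its graph is good. Over a compact range of $r$ this follows from openness. For large $r$, apply (4.5) to a good neighborhood of one period of the graph of $\Phi_1$.

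The right side of (4.4) has a negative limit as $|w|\to\infty$. Hence $u\to-\infty$ uniformly in the sector $\phi_0\le\phi\le\pi/2$. All distant points of this sector are good: Lemma 4.3 handles the indices $n$ with $|q^nw|\ge a$, and $u(q^nw)$ is bounded below for the other relevant $n$.

We may therefore take $\Phi(r)=\max\{\Phi_2(r),\arccos\min(1,b/r)\}$ with $b$ large. A uniform approximation over a compact range of $r$ beyond $\Gamma_0$ makes the contour piecewise smooth. $\square$

### 4.4. Localization and extra residues

Let $\gamma_+=\{\arg y=\pm\pi/5\}$ and $\gamma_-=\{\arg(v+1)=\pm2\pi/3\}$. Given $z_0=z_0(x)$, put
$$E_x(y)=\frac{\mathsf g(z_0e^{y/\mathsf d})}{\mathsf g(z_0)}.$$

**Proposition 4.5.** *Assume that $z_0\to z_*$ and $\min(a,\theta)-z_0\ge c/\mathsf d$. If $\kappa=0$, assume also that $t/(a-z_0)=o(x)$. Suppose that $E_x$ converges pointwise on $\gamma_\pm$ to a nonvanishing function $E$, and that for some $\epsilon>0$,*
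$$|E_x(y)|\le Be^{-c|y|^2},\qquad |E_x(v)|^{-1}\le Be^{-c|v|^2}\tag{4.9}$$
*for all $y\in\gamma_+$ and $v\in\gamma_-$ of modulus at most $2\epsilon\mathsf d$. Then $\det(1+K_\zeta)\to\det(1-\mathsf K_E)_{L^2(0,\infty)}$.*

*Proof.* The assumptions imply that $x^{-1}\log\mathsf g(z_0)\to G(z_*)$. Hence
$$x^{-1}\log|\mathsf g(z)/\mathsf g(z_0)|\to u(z),$$
uniformly on compact subsets of $(\mathbb C\setminus\mathbb R)\cup(\Delta\setminus\{0,-1,z_*\})$.

Decrease $\epsilon$ if necessary, and take $\Gamma$ from Proposition 4.4. There is $c_1>0$ such that $u\le-2c_1$ on $\Gamma\setminus\Gamma_0$.

Form the loop $C$ from the curve
$$C_0=\{z_*\exp(ye^{\pm2\pi\mathbf i/3}):0\le y\le\epsilon_1\}$$
and the arc of the circle centered at $0$ which joins its endpoints through the negative axis. If $z_*>1$, cut this arc off by a segment of the line $\operatorname{Re}z=-1+\epsilon_2$. By Lemma 4.2, for small $\epsilon_1,\epsilon_2$ we have $u>0$ on $C\setminus\{z_*\}$. We can also arrange that $u>-c_1$ on the part of $\Delta$ on or outside $\mu C$, for all $\mu$ in some interval $[\mu_0,1]$ with $\mu_0<1$.

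In Theorem 2.7 we use the dilated contours $(z_0/z_*)\Gamma$ and $(z_0/z_*)e^{-1/\mathsf d}C$, and keep the same names for them. Call a kernel *negligible* if its Hilbert–Schmidt norm and the $L^1$ norm of its diagonal tend to zero. We split the kernel according to the position of $w$.

*Distant $w$.* For $w\in\Gamma\setminus\Gamma_0$, replace $C$ in (2.9) by $\mu C$. Choose $\mu=\mu(w)\in[\mu_0,(1+\mu_0)/2]$ so that all points $q^nw$ are at distance at least $c$ from this loop.

The points $W=q^nw$ lie in a fixed double sector $|\operatorname{Im}W|\ge c|W|$. Recall that $\operatorname{Re}\lambda(W)\le0$ for $|W|\ge a$, that $\xi(\infty)=q$, and that $\mathfrak h<1$ and $\theta\le x^2$. So for a large fixed $r_0$ we have, in this sector,
$$\Big|\frac{\mathsf g(W)}{\mathsf g(qW)}\Big|=|q^{-h}f(W)|\le\frac{e^{-cx}}{|W|},\qquad |W|\ge r_0.$$
For $c\le|W|\le r_0$ the same ratio is at most $e^{Bx}$, and only boundedly many points of an orbit lie in that range. Multiplying along the orbit, we find a fixed $r_1$ such that, for $|w|\ge r_1$,
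$$\Big|\frac{\mathsf g(w)}{\mathsf g(z_0)}\Big|\le\frac{e^{-2c_1x}}{|w|},\qquad \Big|\frac{\mathsf g(w)}{\mathsf g(q^nw)}\Big|\le\frac{e^{-cnx}}{|w|}\quad\text{whenever }q^nw\text{ is outside }\mu C.$$
By (2.7), this part of the kernel is negligible.

*Intermediate $w$.* Let $w\in\Gamma\setminus\Gamma_0$ with $|w|\le r_1$. If $z\in\mu C$, then $u(w)-u(z)\le-c$ by the choice of $C$. The same bound holds for $z=q^nw$ outside $\mu C$: use goodness if $z\notin\Delta^\circ$, and the choice of $C$ otherwise. The bounds are uniform by compactness, so this part is negligible too.

*Points $w\in\Gamma_0$.* Here we use $C$ itself. The points $q^nw$, $n\ge1$, stay at a fixed distance from $C$. They lie inside $C$, except for $qw$ when $\kappa=0$. In that case $w$ is within $O(\epsilon)$ of the zero $a$ of $\xi$. Therefore
$$|q^{-h}\xi(w)^x|\le(B\epsilon)^x,\qquad |t\lambda(w)|\le\frac{Bt}{a-z_0}=o(x),$$
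while $|1-w/\theta|^{-1}$ is polynomially bounded in $x$. For small $\epsilon$, this residue is negligible. So is the integral over $C\setminus C_0$, where $u\ge c$.

There remains the integral over $z\in C_0$. Put $w=z_0e^{y/\mathsf d}$ and $z=z_0e^{v/\mathsf d}$. Then
$$S_{\zeta_0}(w/z)\,\frac{dz}z\to\frac{dv}{v-y}.$$
Parametrize $\Gamma$ by signed arc length from the apex, multiplied by $\mathsf d/z_0$. If $w,w'$ have parameters $\alpha,\alpha'$, then by (4.9) the rescaled kernel is at most $Be^{-c\alpha^2}/(1+|\alpha'|)$. By dominated convergence it converges, in Hilbert–Schmidt norm and in trace, to
$$-\frac1{2\pi\mathbf i}\int_{\gamma_-}\frac{E(y)}{E(v)}\,\frac{dv}{(y-v)(y'-v)},\qquad y,y'\in\gamma_+.$$
Since $\operatorname{Re}(y-v)\ge1$, we can write $(y-v)^{-1}=\int_0^\infty e^{-r(y-v)}dr$. This factors the limit as $-\mathsf A\mathsf B$, with the Hilbert–Schmidt kernels
$$\mathsf A(y,r)=E(y)e^{-r(y+1/2)},\qquad \mathsf B(r,y')=\frac1{2\pi\mathbf i}\int_{\gamma_-}\frac{e^{r(v+1/2)}\,dv}{E(v)(y'-v)}.$$
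The kernel of $\mathsf B\mathsf A$ is a conjugate of $\mathsf K_E$, and $\det(1-\mathsf A\mathsf B)=\det(1-\mathsf B\mathsf A)$. $\square$

### 4.5. Contribution in the Tracy–Widom regime

*Proof of (2.3) and Theorem 2.2.* Let $\rho,\mathcal H,\mathsf d$ be as in Definition 2.1. Take $z_0=\rho/(1-\rho)$, and put
$$\mathcal G(z)=\mathcal H\log z-x\log(1+z)+t\Psi(z).$$
As in (4.2), the first two derivatives of $\mathcal G(z_0e^Y)$ vanish at $Y=0$, and the third equals $2\mathsf d^3$. If $\kappa>0$, then
$$\mathcal G(z_0e^{y/\mathsf d})-\mathcal G(z_0)=\frac{y^3}3\big(1+O(|y|/\mathsf d)\big).\tag{4.10}$$

Now let $t/x\to0$, so that $\delta=\log(a/z_0)\to0$. The function $\Psi(z_0e^Y)-\nu/(\delta-Y)$ is analytic and bounded in a fixed neighborhood of $Y=0$. The vanishing of the second derivative gives $\sigma^2x\sim2\nu t/\delta^3$. Subtracting the Taylor polynomial of degree two, we obtain
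$$\mathcal G(z_0e^Y)-\mathcal G(z_0)=\frac{\nu t}{\delta^3}\,Y^3\Big(\frac1{\delta-Y}+O(1)\Big).$$
Consequently
$$\delta\sim\frac{(2\hat\tau)^{1/3}}{\sigma\sqrt x},\qquad \mathsf d^3=\frac{3\nu t}{\delta^4}\big(1+O(\delta)\big),\qquad \rho_c-\rho\sim\sigma^2\delta,\qquad tJ(\rho)\sim\frac{\nu t}{\delta^2}.$$
These relations prove (2.3). They also show that $t/\delta=o(x)$, and that $\delta\mathsf d\to\infty$ when $t\sqrt x\to\infty$. In place of (4.10) we now have
$$\mathcal G(z_0e^{y/\mathsf d})-\mathcal G(z_0)=\frac{y^3}{3\big(1-y/(\delta\mathsf d)\big)}\big(1+O(\delta+|y|/\mathsf d)\big).\tag{4.11}$$

On the upper half of $\gamma_+$, the main terms in (4.10) and (4.11) have argument in $[3\pi/5,7\pi/5]$. On $\gamma_-$, outside a fixed compact set, their argument lies in $[-2\pi/5,2\pi/5]$ modulo $2\pi$. Their modulus is at least $c|y|^3/(1+|y|)$. For small $\epsilon$, the error factors therefore do not spoil the Gaussian decay required in (4.9).

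Two further factors enter $E_x(y)$. The first is $e^{(h-\mathcal H)y/\mathsf d}$, which tends to $e^{-sy}$. The second is
$$\frac{(z_0/\theta;q)_\infty}{(z_0e^{y/\mathsf d}/\theta;q)_\infty}.$$
It tends to $1$, since $\mathsf d\log(\theta/z_0)\ge4\mathsf d(\rho_0-\rho)\to\infty$. For $|y|\le2\epsilon\mathsf d$, it is bounded on $\gamma_+$, and its reciprocal is $O(1+|y|)$ on $\gamma_-$.

Thus Proposition 4.5 applies with $E(y)=e^{y^3/3-sy}$, and the limiting determinant is $F_2(s)$. Lemma 4.1 completes the proof. $\square$

### 4.6. Contribution in the critical window

*Proof of Theorem 2.5.* Here $\mathsf d=\sigma\sqrt x$. Put $y_0=\min(0,\beta)-1$ and $z_0=ae^{y_0/\mathsf d}$. Note that $\log(\theta/a)=(\beta+o(1))/\mathsf d$ and $t/(a-z_0)=O(1)$. For $z=ae^{y/\mathsf d}$ with $|y|/\mathsf d$ small,
$$h\log\frac za-x\log\frac{1+z}{1+a}=-(s+o(1))\,y-\frac{y^2}2\big(1+O(|y|/\mathsf d)\big),\qquad t\Psi(z)=-\frac{\hat\tau}y+O(t).$$
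For fixed $y\ne\beta$ we also have
$$(z/\theta;q)_\infty\sim\frac{(q;q)_\infty\,(\beta-y)}{\mathsf d}.$$
Therefore
$$E_x(y)\to e^{-sy}\,\frac{E_{\tau,\beta}(y_0+y)}{E_{\tau,\beta}(y_0)}.$$

The contours $y_0+\gamma_\pm$ stay away from $0$ and $\beta$. On them $t\Psi$ is bounded, and the normalized Pochhammer factor and its reciprocal grow at most linearly. Since $\cos(2\pi/5)>0>\cos(4\pi/3)$, the quadratic term gives (4.9). By Proposition 4.5, the determinant converges to $F_{\tau,\beta}(s)$, because the shift by $y_0$ only conjugates the kernel (2.4).

The factorization at the end of Section 4.4 shows that this limit is continuous in $(\tau,s)$. It also shows that the limit tends to $1$ as $s\to+\infty$, because $\operatorname{Re}(y-v)\ge1$. Lemma 4.1 now gives the stated convergence.

By (2.1) and the central limit theorem for $H_x(0)$, we have $F_{\tau,\beta}(s)\to0$ as $s\to-\infty$. So $F_{\tau,\beta}$ is a distribution function. Taking $t=0$ identifies $F_{0,\beta}$ as the stated Gaussian law.

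Finally, let $\tau_n\to\infty$, and let $\mathcal H,\mathsf d$ again be as in Definition 2.1. For each $n$, take $\hat\tau=\tau_n$ and $\rho_0=\rho_c+\beta\sigma/\sqrt x$. By (2.3) and the convergence just proved, as $x\to\infty$ the probability $\mathbb P(H_x(t)\ge\mathcal H-s\mathsf d)$ tends to the expression under the limit in (2.6), evaluated at $\tau_n$.

Choose $x_n$ so large that the error in this convergence, the relative errors in (2.3), and $t/x_n$ are all below $1/n$. Along this sequence,
$$\mathsf d\,(\rho_0-\rho)\sim\sigma^2(\tfrac32)^{1/3}(2\tau_n)^{2/9}\to\infty.$$
So Theorem 2.2 applies, and (2.6) follows. $\square$
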